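\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\mathrm{Res}_{\mathcal{C}}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title[Amalgams and residual quotients]{Amalgamated products and the
Weihrauch degree of residual quotients}
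\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Res$ be the map that replaces a marked group by its largest
residually-$\C$ quotient. Rauzy showed that the continuous Weihrauch degree
of this map detects whether the residually-$\C$ groups form a quasivariety,
and whether $\C$ is equationally noetherian. We give a short proof of this
theorem, in which the only tool from combinatorial group theory is the normal
form theorem for amalgamated products. We also obtain short proofs of his
classification results, two of them in greater generality: the degree of
$\Res$ is determined for every equationally noetherian class, and for every
countable class that contains the finite $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a class $\C$ of groups. For a group $G$, put
\[
\Rad(G)=\bigcap_{f\colon G\to Q,\ Q\in\C}\ker(f),
\qquad \Res(G)=G/\Rad(G).
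\]
The group $G$ is \emph{residually-$\C$} when $\Rad(G)=1$. Generators of $G$
give generators of $\Res(G)$, so $\Res$ is a self-map of the space $\G$ of
marked groups. Its image is the set $\RC$ of residually-$\C$ marked groups.

Rauzy \cite{Rau26} measured the discontinuity of this map, and found that it
reflects two algebraic finiteness conditions on $\C$. Our purpose is to give
a simpler proof of his theorem.

\subsection{Weihrauch reduction}

All spaces below are subspaces of Baire space, a marked group being coded by
its word problem, and all problems are single valued. In this situation
continuous Weihrauch reducibility takes an elementary form: $f\le_W g$ means
that there are continuous partial maps $\Phi$ and $\Psi$ with
\[
f(x)=\Psi\bigl(x,g(\Phi(x))\bigr)\qquad\text{for all }x\in\mathrm{dom}(f).
\]
We compare $\Res$ with the following problems.
\begin{itemize}
\item $\Lim$ and $\Lim_\N$ return the limit of a convergent sequence in
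$\N^\N$ and in $\N$ respectively.
\item For a countable ordinal $\alpha$, viewed as a discrete set,
$\Lim_{\searrow\alpha}$ returns the final value of a non-increasing sequence
in $\alpha$.
\item Given $I\subseteq\N$, the problem $\LPO$ tells whether $I$ is
non-empty, and $\LPO'$ tells whether $I$ is infinite. The problems
$\widehat{\LPO}$ and $\widehat{\LPO'}$ answer the same questions for all rows
$I_n=\{m\mid(n,m)\in I\}$ of a set $I\subseteq\N^2$ at once.
\end{itemize}
We use two standard facts \cite{Bra05,BGP21}. First,
$\Lim\equiv_W\widehat{\LPO}$, and the jump $\Lim'$ of $\Lim$ satisfies
$\Lim'\equiv_W\widehat{\LPO'}$. Second, a map is $\Sigma^0_2$-measurable
(preimages of open sets are $\Sigma^0_2$) exactly when it reduces to $\Lim$,
and $\Sigma^0_3$-measurable exactly when it reduces to $\Lim'$.

\subsection{Results}

The main theorem is the following. We say that $\RC$ \emph{is a quasivariety}
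if it consists of the marked groups that satisfy some set of
quasi-identities.

\begin{theoremalpha}[{Rauzy \cite[Theorems 7.11 and 7.12]{Rau26}}]
\label{thm:main}
Let $\C$ be a class of groups.
\begin{enumerate}
\item If $\RC$ is a quasivariety, then $\Res\le_W\Lim$, that is, $\Res$ is
$\Sigma^0_2$-measurable. Otherwise $\Res\ge_W\LPO'$, and $\Res$ is not
$\Sigma^0_2$-measurable.
\item Assume $\RC\ne\G$. If $\C$ is equationally noetherian, then
$\Res<_W\Lim_\N$. Otherwise $\Res\ge_W\Lim_\N$.
\end{enumerate}
\end{theoremalpha}

The assumption in (2) is needed, since $\Res$ is the identity when $\RC=\G$.
In \cite{Rau26} the definition of $\Res$ is phrased with surjective
homomorphisms. This makes no difference for subgroup-closed classes, and for
arbitrary classes the theorem requires the definition given above; see
Section~\ref{sec:onto}.

The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:chains} and
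Section~\ref{sec:general}. The later sections recover the other results
announced in the introduction of \cite{Rau26}.

\begin{theoremalpha}\label{thm:ordinal}
Let $\C$ be equationally noetherian and contain a non-trivial group, and let
$\alpha$ be the ordinal rank of $\RC$ under the quotient order. Then
$\Res\equiv_W\Lim_{\searrow\alpha}$. One has $\alpha=\omega$ for a finite set
of finite groups, $\alpha=\omega^2$ for the nilpotent groups of class at most
$c$ (where $c\ge1$), and $\alpha\ge\omega^\omega$ for the metabelian groups.
\end{theoremalpha}

In \cite[Theorem 8.1]{Rau26} the equivalence is obtained under the further
hypothesis $\alpha\le\omega^\omega$.

\begin{theoremalpha}[{\cite[Corollary 9.2]{Rau26}}]\label{thm:lim}
We have $\Res\equiv_W\Lim$ when $\C$ is the class of torsion free groups, of
left orderable groups, of LEF groups, of solvable groups of length at most
$d$ for some $d\ge3$, or of groups of exponent $e$ for some sufficiently
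large odd $e$.
\end{theoremalpha}

\begin{theoremalpha}\label{thm:jump}
Let $\C$ be a countable set of finitely generated groups that contains, up to
isomorphism, all finite $p$-groups for some prime $p$. Then
$\Res\equiv_W\Lim'$, and $\RC$ is a $\Pi^0_3$-complete subset of $\G$.
\end{theoremalpha}

The cases of finite, nilpotent and finitely presented groups are
\cite[Theorem 10.1 and Proposition 10.2]{Rau26}. The first of them settled a
problem from \cite{BK22}.

\subsection{Relation with earlier work}

The plan for the lower bounds in Theorem~\ref{thm:main} is Rauzy's: hide the
relators of a presentation in a marked group, in such a way that they
reappear once a non-trivial element of $\Rad$ is killed, and apply this to a
chain of quotients. He hides them with an explicit $C'(1/6)$ presentation
over a free product \cite[Lemma 7.6]{Rau26}. We use instead one amalgamated
product of two fixed groups, in which only the edge group varies. No relator
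has to be designed and no piece has to be estimated. Spreading subgroups out
by powers of a free letter is a device of Higman, Neumann and Neumann
\cite{HNN49}, and it plays here the role of Craig's padding trick
\cite{Cra53}. That amalgams vary continuously with their gluing data was
noted by Champetier and Guirardel \cite[Proposition 2.24]{CG05}. We prove the
case that we need.

The second simplification concerns the strict inequality in
Theorem~\ref{thm:main}(2). In \cite{Rau26} it goes through representations of
the Scott and Alexandrov topologies, Cantor--Bendixson ranks and the problems
$\Lim_{\searrow\alpha}$. Here it follows by looking at a maximal element.

The three cases of Theorem~\ref{thm:jump} treated in \cite{Rau26} rely
respectively on Dyson's groups \cite{Dys74}, on commutator computations from
\cite{BPR24} in a group of Hall \cite{Hal54}, and on those computations
combined with simple sets from computability theory. We keep the idea of
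encoding the input in the centre of a group of Hall's type, and replace the
three arguments by one diagonalization.

\subsection*{Notations}

$F_k$ is the free group of rank $k$, and $B_n$ is its ball of radius $n$. For
a countable group $F$, the set $\mathrm{Sub}(F)$ of its subgroups carries the
topology induced by $\{0,1\}^F$.

\section{Group theoretical background}

\subsection{Marked groups and closed subgroups}

We identify a $k$-marked group $F_k/N$ with the normal subgroup $N$. These
form a subspace $\G_k$ of $\mathrm{Sub}(F_k)$, and $\G$ is the disjoint union
of the spaces $\G_k$. So a map into $\G_k$ is continuous exactly when the
triviality of each given word is a locally constant condition.

For $X\subseteq F_k$, let $\overline X$ be the intersection of the kernels of
all homomorphisms $F_k\to Q$, $Q\in\C$, that kill $X$. This is a closure
operator, and we call $N$ \emph{closed} if $\overline N=N$. With this
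notation $\Res$ is the map $N\mapsto\overline N$, and $\RC$ is the set of
closed subgroups. Note also that any homomorphism $G\to H$ sends $\Rad(G)$
into $\Rad(H)$.

\subsection{Quasivarieties and equational noetherianity}

For a finite set $X\subseteq F_k$ and $g\in F_k$, the \emph{quasi-identity}
$X\Rightarrow g$ holds in a group $Q$ if every homomorphism $F_k\to Q$ that
kills $X$ kills $g$. The class $\C$ is \emph{equationally noetherian} if each
system of equations $X\subseteq F_k$ has the same solutions in groups of $\C$
as some finite subsystem $X_0$, in other words if
$\overline X=\overline{X_0}$. The next lemma is well known; compare
\cite{OH07,GH19} and \cite[Section 2]{Rau26}.

\begin{lem}\label{lem:chains}
Consider ascending chains $N_0\le N_1\le\cdots$ of closed subgroups of $F_k$,
for all $k$.
\begin{enumerate}
\item $\RC$ is a quasivariety if and only if every such chain has a closed
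union.
\item $\C$ is equationally noetherian if and only if every such chain
stabilizes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A quasi-identity that fails in $F_k/\bigcup N_i$ fails in some $F_k/N_i$,
because it has finitely many premises. This gives one direction. Conversely,
if unions are closed, then for every $N$
\begin{equation}\label{eq:union}
\overline N=\bigcup_n\overline{N\cap B_n}.
\end{equation}
Suppose that $F_k/N$ satisfies all quasi-identities that hold throughout
$\C$. If $g\in\overline N$, then by \eqref{eq:union} one of these is
$N\cap B_n\Rightarrow g$ for some $n$, so $g\in N$. Thus $N\in\RC$. Every
group of $\RC$ does satisfy these quasi-identities, as it embeds in a product
of groups of $\C$.

(2) In one direction, apply the definition to $X=\bigcup N_i$. In the other,
consider the chain $\overline{X\cap B_n}$.
\end{proof}

\subsection{Surjective homomorphisms}\label{sec:onto}

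One may define $\Rad$ using only surjections onto groups of $\C$, for $\C$ a
class of finitely generated groups. If every finitely generated subgroup of a
group of $\C$ is residually-$\C$ in this surjective sense, the map $\Res$ is
unchanged. This covers subgroup-closed classes, and classes whose surjective
$\RC$ is a quasivariety. Moreover the proof of
Proposition~\ref{prop:upper}(2) below applies to either definition. So the
upper bounds of Theorem~\ref{thm:main} hold for both. The lower bounds do not.

\begin{example}
Let $\C$ consist of all finitely generated groups other than $\Z/2$. In the
surjective sense, $\Res$ moves only the markings of $\Z/2$. These are
finitely many isolated points of each $\G_k$, so $\Res$ is continuous. Yet
$\RC=\C$ is neither a quasivariety nor equationally noetherian.
\end{example}

\section{General results on $\Res$}\label{sec:general}

\subsection{Upper bounds}

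\begin{prop}\label{prop:upper}
\leavevmode
\begin{enumerate}
\item If $\RC$ is a quasivariety, then $\Res\le_W\Lim$.
\item If $\C$ is equationally noetherian, then $\Res<_W\Lim_\N$.
\end{enumerate}
\end{prop}

\begin{proof}
Each map $N\mapsto\overline{N\cap B_n}$ is locally constant. In case (1)
these maps converge pointwise to $\Res$ by \eqref{eq:union}, which is the
required reduction.

In case (2) the sequence $\overline{N\cap B_n}$ is eventually equal to
$\overline N$. Let $u_n$ be the least $m$ with
$\overline{N\cap B_m}=\overline{N\cap B_n}$. Then $(u_n)$ depends
continuously on $N$, and its limit $m$ gives
$\overline N=\overline{N\cap B_m}$. Hence $\Res\le_W\Lim_\N$.

Suppose that conversely $\Lim_\N(v)=\Psi(v,\overline{\Phi(v)})$ with $\Phi$
and $\Psi$ continuous. Fix $k$ such that $\Phi$ takes a value in $\G_k$.
Among the inputs sent to $\G_k$, Lemma~\ref{lem:chains} provides one, $u$,
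for which $\overline{\Phi(u)}$ is maximal. Write
$\overline{\Phi(u)}=\overline X$ with $X\subseteq\Phi(u)$ finite. For $v$
near $u$ we have $X\subseteq\Phi(v)$, so
$\overline{\Phi(v)}=\overline{\Phi(u)}$ by maximality. Therefore $\Lim_\N$ is
continuous at $u$. This is absurd, since every neighbourhood of $u$ contains
sequences with any prescribed limit.
\end{proof}

\subsection{The amalgam}

We recall the normal form theorem \cite[Theorem IV.2.6]{LS77}. The factors of
an amalgamated product $A*_UK$ embed in it, and a product of $n\ge2$ elements
taken alternately from $A\setminus U$ and $K\setminus U$ is non-trivial.

\begin{lem}[Amalgam lemma]\label{lem:amalgam}
Assume $\RC\ne\G$, and let $F=F_k$. To each sequence $(L_i)_{i\in\N}$ of
subgroups of $F$ one can associate a marked group $\Gamma\ge F$, whose
marking begins with the basis of $F$, such that $(L_i)\mapsto\Gamma$ is
continuous on $\mathrm{Sub}(F)^\N$ and
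\[
F\cap\Rad(\Gamma)=\overline{\textstyle\bigcup_iL_i}.
\]
\end{lem}

\begin{proof}
Choose a finitely generated group $H$ and an element $w\ne1$ of $\Rad(H)$.
Let $K$ be the free product of $2k+2$ copies of $H$, and let $w_j$ be the
$j$-th copy of $w$. The elements $w_1w_2,\ w_3w_4,\dots,w_{2k+1}w_{2k+2}$ of
$\Rad(K)$ have infinite order and lie in different free factors, so they
generate a free group of rank $k+1$. Hence there is an embedding
\[
\iota\colon A=F*\langle t\rangle\hookrightarrow\Rad(K).
\]
Define
\[
U=\langle\, t^iL_it^{-i}\mid i\in\N\,\rangle\le A,\qquad
\Gamma=A*_UK=\langle A,K\mid u=\iota(u),\ u\in U\rangle,
\]
and mark $\Gamma$ by the basis of $F$, the letter $t$ and fixed generators of
$K$.

\emph{The radical.} A homomorphism from $\Gamma$ to a group of $\C$ kills
$\Rad(K)$, hence $U$, hence every $L_i$. Conversely, a homomorphism on $F$
that kills every $L_i$ extends to $\Gamma$, by sending $t$ and $K$ to $1$.
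This proves the formula.

\emph{Continuity.} The conjugates $t^iFt^{-i}$ generate their free product in
$A$. An element lies in $U$ exactly when it lies in this free product and
each of its syllables $t^ift^{-i}$ has $f\in L_i$. So membership of a given
element in $U$, or in $\iota(U)$, is a locally constant function of $(L_i)$.

Let $\pi\colon A*K\to K$ be $\iota$ on $A$ and the identity on $K$. Consider
a product $x=x_1\cdots x_n$ with each $x_j$ in $A$ or in $K$. It now suffices
to show that the triviality of $x$ in $\Gamma$ depends only on which elements
of the finite set
\[
P=\{\pi(x_i\cdots x_j)\mid 1\le i\le j\le n\}
\]
lie in $\iota(U)$. We use induction on $n$. For $n\le1$ this holds because
the factors embed. Let $n\ge2$. If two neighbouring terms lie in the same
factor, multiply them. If not, and some $\pi(x_j)$ lies in $\iota(U)$, move
the first such $x_j$ to the other factor and multiply it with a neighbour.
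Either step gives a shorter product with the same value in $\Gamma$, whose
set $P$ is contained in the previous one. If neither step applies, then
$x\ne1$ by the normal form theorem.
\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
Assume $\RC\ne\G$.
\begin{enumerate}
\item If $\RC$ is not a quasivariety, then $\Res\ge_W\LPO'$, and $\Res$ is
not $\Sigma^0_2$-measurable.
\item If $\C$ is not equationally noetherian, then $\Res\ge_W\Lim_\N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_0\le N_1\le\cdots$ be closed subgroups of $F=F_k$. For $I\subseteq\N$,
apply Lemma~\ref{lem:amalgam} with $L_i=N_i$ for $i\in I$ and $L_i=1$
otherwise. This gives a continuous map $I\mapsto\Gamma_I$. The subgroup
$F\cap\Rad(\Gamma_I)$ is closed, contains $N_i$ for each $i\in I$, and is
contained in $N_m$ when $I\subseteq[0,m]$.

(1) By Lemma~\ref{lem:chains} we can choose the chain so that some $g$ lies
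in the closure of $\bigcup N_i$ but in no $N_i$. Then
\[
g=1\text{ in }\Res(\Gamma_I)\iff I\text{ is infinite}.
\]
This reduces $\LPO'$ to $\Res$. The condition $g=1$ is open in $\G$, whereas
the infinite subsets of $\N$ do not form a $\Sigma^0_2$ set, by Baire's
theorem. So $\Res$ is not $\Sigma^0_2$-measurable.

(2) By Lemma~\ref{lem:chains} we can choose the chain strictly ascending.
Pick $g_m\in N_{m+1}\setminus N_m$. Then
\[
g_m\ne1\text{ in }\Res(\Gamma_I)\iff I\subseteq[0,m].
\]
Given a convergent sequence $(u_i)$ in $\N$, take the finite set
$I=\{i\mid u_i\ne u_{i+1}\}$, and search for the first $m$ with $g_m\ne1$ in
$\Res(\Gamma_I)$. The limit of the sequence is $u_{m+1}$.
\end{proof}

Since $\G$ itself is a quasivariety, Propositions~\ref{prop:upper}
and~\ref{prop:lower} prove Theorem~\ref{thm:main}.

\section{Below $\Lim_\N$: the exact degree}

In this section we prove Theorem~\ref{thm:ordinal}. Let $\C$ be equationally
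noetherian and contain a non-trivial group. For a closed subgroup $N$ put
\[
\rk(N)=\sup\{\rk(N')+1\mid N'\supsetneq N\text{ closed}\},\qquad
\alpha=\sup_{N\in\RC}(\rk(N)+1).
\]
These ordinals exist by Lemma~\ref{lem:chains}. They are countable, because
every closed subgroup is the closure of a finite set. The rank depends only
on the abstract group $G=F_k/N$, so we also write $\rk(G)$. There is no
largest rank, since $\rk(G\times H)>\rk(G)$ for non-trivial $H\in\RC$.
Finally $\RC\ne\G$, since $F_2$ has infinite ascending chains of normal
subgroups.

\begin{thm}\label{thm:exact}
$\Res\equiv_W\Lim_{\searrow\alpha}$.
\end{thm}

\begin{proof}
The ranks $\rk(\overline{N\cap B_n})$ form a non-increasing sequence that
depends continuously on $N$. As soon as it takes its final value,
$\overline{N\cap B_n}=\overline N$. So $\Res\le_W\Lim_{\searrow\alpha}$.

For the converse, fix for each closed $L$ and each $\beta<\rk(L)$ a closed
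subgroup $L^\beta\supsetneq L$ of rank at least $\beta$, and an element
$g(L,\beta)\in L^\beta\setminus L$. Let $\beta_0\ge\beta_1\ge\cdots$ be a
sequence in $\alpha$. Choose a closed $L_0$ with $\rk(L_0)>\beta_0$,
depending only on $\beta_0$, and set
\[
L_{i+1}=\begin{cases}
L_i&\text{if }\beta_{i+1}=\beta_i,\\
L_i^{\beta_i}&\text{if }\beta_{i+1}<\beta_i.
\end{cases}
\]
By induction $\rk(L_i)>\beta_i$, so this is well defined. Both $L_i$ and
$g_i=g(L_i,\beta_i)$ depend only on $\beta_0,\dots,\beta_i$. The chain
$(L_i)$ stabilizes, so its union is closed. This union contains $g_i$ exactly
when the sequence drops at some point after $\beta_i$. With $\Gamma$ given by
Lemma~\ref{lem:amalgam}, the final value is therefore $\beta_i$, for the
first $i$ such that $g_i\ne1$ in $\Res(\Gamma)$.
\end{proof}

Together with Proposition~\ref{prop:lower}(2), this gives the following, for
an arbitrary class $\C$.

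\begin{cor}[{\cite[Corollary 7.8]{Rau26}}]
The map $\Res$ is discontinuous, unless $\RC=\G$ or $\RC$ contains only the
trivial group.
\end{cor}

It remains to compute the ranks, which were found in
\cite[Section 8]{Rau26}.

\subsection{Finite sets of finite groups}

Each $F_k$ has finitely many homomorphisms to groups of $\C$, hence finitely
many closed subgroups. So all ranks are finite and $\alpha=\omega$.

The conclusion $\Res\equiv_W\Lim_{\searrow\omega}$ also holds with the
surjective definition. The upper bound is proved in the same way. For the
lower bound, replace $\Gamma$ by $\Gamma*F_d$, where all groups of $\C$ are
$d$-generated: every homomorphism $\Gamma\to Q$, $Q\in\C$, extends to a
surjection on this group.

\subsection{Nilpotent groups of bounded class}

Let $h$ be the Hirsch length of a finitely generated nilpotent group $G$, and
$\tau$ the order of its torsion subgroup. Factoring out an infinite normal
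subgroup lowers $h$. Factoring out a non-trivial finite one preserves $h$ and
lowers $\tau$. So the class is equationally noetherian, and
$\rk(G)\le\omega h+\tau$. On the other hand $\Z^{d+1}$ maps onto
$\Z^d\times\Z/2^n$, of rank at least $\rk(\Z^d)+n$, for every $n$. Thus
$\rk(\Z^d)\ge\omega d$, and $\alpha=\omega^2$.

\subsection{Metabelian groups}

Finitely generated metabelian groups satisfy the ascending chain condition on
normal subgroups \cite{Hal54}, so the class is equationally noetherian. As in
\cite{Cor11}, define the length $\ell(V)$ of a noetherian module as the
supremum of $\ell(V/V')+1$ over its non-zero submodules $V'$. Induction on
$\ell(V')$ gives $\ell(V)\ge\ell(V/V')+\ell(V')$.

Let $R_d=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$. The module
$R_{d+1}/(x_{d+1}-1)^n$ has a filtration with $n$ factors $R_d$, so
$\ell(R_{d+1})\ge\ell(R_d)\cdot\omega$. As $\ell(\Z)=\omega$, we get
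$\ell(R_d)\ge\omega^{d+1}$. Ideals of $R_d$ are normal subgroups of
$\Z\wr\Z^d=R_d\rtimes\Z^d$, so this group has rank at least $\omega^{d+1}$.
Hence $\alpha\ge\omega^\omega$.

\section{Functions equivalent to $\Lim$}

Call elements $r_0,r_1,\ldots$ of $F_k$ \emph{independent} if, for each $n$,
some homomorphism to a group of $\C$ kills every $r_j$ with $j\ne n$ but does
not kill $r_n$. The next criterion corresponds to
\cite[Theorem 9.1]{Rau26}.

\begin{prop}\label{prop:indep}
If $\RC\ne\G$ is a quasivariety and some $F_k$ contains an infinite
independent sequence, then $\Res\equiv_W\Lim$.
\end{prop}

\begin{proof}
Given $I\subseteq\N^2$, apply Lemma~\ref{lem:amalgam}, with indices in
$\N^2$, to the subgroups $L_{n,m}=\langle r_n\rangle$ for $(n,m)\in I$ and
$L_{n,m}=1$ otherwise. Then $r_n=1$ in $\Res(\Gamma)$ exactly when
$I_n\ne\emptyset$. So $\Res\ge_W\widehat{\LPO}$. The upper bound is
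Proposition~\ref{prop:upper}.
\end{proof}

\subsection{A matrix version of Hall's group}\label{sec:matrix}

For a quotient ring $R$ of $\Z[x^{\pm1}]$, let
\[
M(R)=\left\{\begin{pmatrix}1&a&c\\0&x^n&b\\0&0&1\end{pmatrix}
\ \middle|\ a,b,c\in R,\ n\in\Z\right\}.
\]
This is a familiar variant of the groups in \cite{Hal54}. It is generated by
$\mathrm{diag}(1,x,1)$ and the elementary matrices $e_{12}(1)$ and
$e_{23}(1)$. Indeed, conjugation produces all $e_{12}(x^i)$ and
$e_{23}(x^i)$, and commutators then produce all $e_{13}(x^i)$. We mark $M(R)$
by these three matrices, and identify $(R,+)$ with the central subgroup
$\{e_{13}(c)\mid c\in R\}$.

\subsection{Proof of Theorem~\ref{thm:lim}}

The five classes are well known quasivarieties, and none contains all
finitely generated groups. (A finitely presented LEF group is residually
finite.) So we only need independent sequences.

Let $r_n\in F_3$ represent the central element $x^{2^n}$ of
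$M(\Z[x^{\pm1}])$. Factor out the central subgroup generated by the $x^i$
with $i\ne2^n$. This kills exactly those $r_j$ with $j\ne n$. The quotient
has a normal series with three torsion free abelian factors, namely $\Z$,
$\Z[x^{\pm1}]^2$ and $\Z$. So it is torsion free, left orderable, and
solvable of length at most $3$.

For LEF groups, take $R=\Z[x^{\pm1}]/(2,\,x^{2^{n+1}}-1)$ and factor out of
$M(R)$ the $x^i$ with $i\not\equiv2^n\pmod{2^{n+1}}$. The quotient is finite,
and again $r_n$ is the only surviving term.

For large odd $e$, Ivanov \cite{Iva03} proved that the free Burnside group
$B(2,e)$ has a subgroup $H\cong B(\infty,e)$ such that every normal subgroup
of $H$ is the intersection of $H$ with a normal subgroup of $B(2,e)$. Words
representing the free generators of $H$ are thus independent. \qed

\section{Functions equivalent to $\Lim'$}

Let $\C$ and $p$ be as in Theorem~\ref{thm:jump}. The argument of this
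section is valid with either definition of $\Res$.

\subsection{A diagonal construction}

Let $\Lambda=(\Z/p)[x^{\pm1}]$ and $M=M(\Lambda)$, as in
Section~\ref{sec:matrix}. For $\Lambda_l=\Lambda/(x^{p^l}-1)$, the quotient
$M(\Lambda_l)$ of $M$ is a finite $p$-group.

The integers $1+p^2+p^4+\dots+p^{2i}$, $i\ge0$, converge $p$-adically to
$1/(1-p^2)$, which is not in $\Z$. The set $E$ that they form therefore has
the following property:
\begin{equation}\label{eq:discrete}
\text{for each }s\in\Z\text{ and all large }l,\text{ no element of }
E\setminus\{s\}\text{ is congruent to }s\text{ mod }p^l.
\end{equation}
Label the monomials $x^e$, $e\in E$, bijectively by symbols $c_n$ and
$z_{n,m,j}$, where $n,m,j\in\N$ and $j\le m$.

There are countably many homomorphisms from $M$ to groups of $\C$. Let
$W_0,W_1,\ldots$ list the intersections of their kernels with the central
subgroup $\Lambda$. Put
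\[
d_{n,m,j}=\begin{cases}
z_{n,m,j}&\text{if }z_{n,m,j}\notin W_j,\\
z_{n,m,j}+c_n&\text{if }z_{n,m,j}\in W_j.
\end{cases}
\]
In both cases,
\begin{equation}\label{eq:diag}
d_{n,m,j}\in W_j\implies c_n\in W_j.
\end{equation}
For $I\subseteq\N^2$, let $V_I\le\Lambda$ be spanned by the $d_{n,m,j}$ with
$(n,m)\in I$. The elements $c_n$ and $d_{n,m,j}$ are linearly independent.
Hence no $c_n$ lies in $V_I$, and $I\mapsto M/V_I$ is a continuous map to
$\G_3$.

\begin{lem}\label{lem:diag}
The element $c_n$ lies in $\Rad(M/V_I)$ if and only if the row $I_n$ is
infinite. If all rows are finite, then $M/V_I$ is residually-$\C$.
\end{lem}

\begin{proof}
Suppose that $I_n$ is infinite. A homomorphism from $M/V_I$ to a group of
$\C$ gives some $W_j\supseteq V_I$. Choose $m\in I_n$ with $m\ge j$. Then
$d_{n,m,j}\in W_j$, so $c_n\in W_j$ by \eqref{eq:diag}. Thus
$c_n\in\Rad(M/V_I)$.

For the other assertions, let $T_n$ consist of $c_n$ and the monomials
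$z_{n,m,j}$ with $m\in I_n$. These sets are disjoint, and $T_n$ is finite
exactly when $I_n$ is. Let $f\in\Lambda\setminus V_I$ involve no monomial
from an infinite $T_n$. We show that $f$ survives in a finite $p$-group
quotient of $M/V_I$.

Let $S$ be the finite set formed by the monomials of $f$ and all the $T_n$
that contain one of them. Each spanning element of $V_I$ is supported in a
single $T_n$, so entirely inside or entirely outside $S$. Hence the map
$v\mapsto v|_S$ that deletes the monomials outside $S$ preserves $V_I$. By
\eqref{eq:discrete} we can choose $l$ so that each monomial of $S$ differs in
$\Lambda_l$ from every other monomial of $S\cup\{x^e\mid e\in E\}$. If $f$
had the same image in $\Lambda_l$ as some $v\in V_I$, comparing coefficients
would give $f=v|_S\in V_I$. So $f$ is non-trivial in the quotient of
$M(\Lambda_l)$ by the image of $V_I$.

This applies to $f=c_n$ when $I_n$ is finite, and to every
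$f\in\Lambda\setminus V_I$ when all rows are finite. Finally, for a matrix of
$M$ outside $\Lambda$, one of $a$, $b$, $x^n-1$ is non-zero. It stays
non-zero in $\Lambda_l$ for large $l$, so the matrix survives in
$M(\Lambda_l)/\Lambda_l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jump}}

By Lemma~\ref{lem:diag}, the map $I\mapsto M/V_I$ reduces $\widehat{\LPO'}$
to $\Res$. Under this map, the preimage of $\RC$ is the set of those $I$ all
of whose rows are finite, and this set is $\Pi^0_3$-complete
\cite[Section 23.A]{Kec95}.

The upper bounds are obtained as in \cite[Proposition 7.4]{Rau26}. We have
$g\notin\overline N$ exactly when $N$ is contained in one of the countably
many kernels of homomorphisms $F_k\to Q$, $Q\in\C$, that do not kill $g$.
This is a $\Sigma^0_2$ condition on $N$. So $\Res$ is
$\Sigma^0_3$-measurable, and
$\RC=\{N\mid\forall g\ (g\in N\text{ or }g\notin\overline N)\}$ is
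$\Pi^0_3$. \qed

\end{document}
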